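\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\E{{\mathbb E}}
\newcommand\bbP{{\mathbb P}}
\newcommand\ls{\lambda_\ast}
\newcommand\step[1]{\smallskip\noindent\textbf{#1}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{The evolution of random graphs with no induced star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fixed $k\geq3$ and $r=k-1$, we describe a typical graph with $n$ vertices, $m$ edges, and no induced $K_{1,k}$ in the range $n\ll m\leq(1-\epsilon)\binom n2$. There are two sharp thresholds. Below an explicit threshold $m_1=\Theta(n\sqrt{\log n})$, the graph is the line graph of an $r$-uniform multihypergraph. Above $m_1$, the surplus edges condense into one component whose complement is $r$-partite, and the rest of the graph is still such a line graph. This remainder disappears at $m_2=\gamma_k\binom n2+c_kn\ln n$, within a window of width $O(n)$.

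We find the numbers of vertices and edges of the remainder asymptotically. At constant subcritical density it has $\Theta(n\sqrt{\log n})$ edges, where van der Poel had proved the bounds $\Omega(n)$ and $o(n^2)$. We also show that for $p\leq p_k$, the random graph $G(n,p)$ conditioned to have no induced $K_{1,k}$ is such a line graph with high probability. For both models we obtain two further terms in the logarithmic asymptotics.
\end{abstract}

\maketitle

\section{Introduction}
How does a random graph from a restricted class change as its number of edges grows? For a forbidden clique this is well understood. Erd\H{o}s, Kleitman, and Rothschild \cite{EKR} showed that a typical triangle-free graph is bipartite. Osthus, Pr\"omel, and Taraz \cite{OPT} found the number of edges at which this behavior sets in, and Balogh, Morris, Samotij, and Warnke \cite{BMSW} did the same for every clique. For a forbidden \emph{induced} subgraph, a subject begun by Pr\"omel and Steger \cite{PS}, much less is known below constant density. The main example is the work of Morris, Samotij, and Saxton \cite{MSS} on induced $4$-cycles.

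Induced stars were recently treated at constant density, by Perkins and van der Poel \cite{PvdP} for the claw and by van der Poel \cite{vdP} for every $K_{1,k}$. They found a critical density $\gamma_k$. Above it, a typical graph is the complement of a $(k-1)$-partite graph. Below it, a typical graph is the disjoint union of such a graph and a sparse remainder, whose number of edges they place between $\Omega(n)$ and $o(n^2)$. They also found a critical probability $p_k$ such that, for $p\leq p_k$, the conditioned Erd\H{o}s--R\'enyi graph has $o(n^2)$ edges. Their arguments start from a variational problem over graphons, which does not see the sparse part.

In this paper we identify the sparse part exactly and follow the evolution from $m\gg n$ upward. In doing so we find a new phase transition at $\Theta(n\sqrt{\log n})$ edges, and we locate the transition at $\gamma_k$ to within $O(n)$ edges.

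\subsection{Main results}
Fix $k\geq3$ and put $r:=k-1$. Let $\cF^\ast_{n,m}(K_{1,k})$ be the set of graphs on $[n]$ with $m$ edges and no induced $K_{1,k}$, and let $N^\ast_{n,m}(K_{1,k})$ be its size. A graph is \emph{co-$r$-partite} if its complement is $r$-partite. It is an \emph{$r$-line graph} if its edges can be covered by cliques so that each vertex lies in at most $r$ of them. Equivalently, it is the line graph of an $r$-uniform hypergraph with repeated edges allowed. Graphs of either kind have no induced $K_{1,k}$.

As in \cite{vdP}, let $p_k\in(0,\frac12)$ solve $p_k=(1-p_k)^r$. Define
\[
\gamma_k:=\frac{1+(r-1)p_k}{r}\,,\qquad L_k:=\ln\frac{1-p_k}{p_k}\,,\qquad \sigma^2:=\frac{r-1}{2r}\,p_k(1-p_k)\,,
\]
and
\[
\beta(s):=rs\sqrt{\frac{\ln s}{2L_k}}\,,\qquad m_1:=\beta(n)\,,\qquad m_2:=\gamma_k\binom n2+\frac{\sigma^2}{\gamma_k}\,n\ln n\,.
\]

\begin{theorem}\label{thm:main}
Fix $k\geq3$ and $\epsilon>0$. Suppose $m/n\to\infty$ and $m\leq(1-\epsilon)\binom n2$. Then almost every $G\in\cF^\ast_{n,m}(K_{1,k})$ has the following structure.
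\begin{enumerate}[label=\textit{(\roman*)}]
\item If $m\leq(1-\epsilon)m_1$ then $G$ is an $r$-line graph.
\item If $m\geq(1-\epsilon)m_1$ and $(m_2-m)/n\to\infty$ then $G=G_1\sqcup G_2$, where $G_1$ is co-$r$-partite or empty and $G_2$ is an $r$-line graph. With $s:=n\big(1-\sqrt{m/m_2}\big)$,
\[
v(G_2)\sim s\,,\qquad e(G_2)\sim\min\{m,\beta(s)\}\,.
\]
If also $m\geq(1+\epsilon)m_1$ then $G_1$ is connected, $v(G_1)\sim\sqrt{2(m-\beta(s))/\gamma_k}$, and $G$ is not an $r$-line graph.
\item If $(m-m_2)/n\to\infty$ then $G$ is co-$r$-partite.
\end{enumerate}
\end{theorem}

When $m/\binom n2$ tends to a limit in $(\gamma_k,1)$, part (\emph{iii}) is \cite[Theorem~1.3(\emph{i})]{vdP}, and we quote it from there. Everything else is proved here independently of \cite{vdP}.

Part (\emph{ii}) sharpens the other two parts of that theorem. At a fixed density $\gamma<\gamma_k$, the bounds $\Omega(n)\leq e(G_2)\leq o(n^2)$ become
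\[
e(G_2)\sim r\Big(1-\sqrt{\gamma/\gamma_k}\Big)\,n\sqrt{\frac{\ln n}{2L_k}}\,.
\]
At $m=\lfloor\gamma_k\binom n2\rfloor$, the bound $v(G_2)=O(\log n)$ becomes $v(G_2)\sim(\sigma/\gamma_k)^2\ln n$.

The gap between (\emph{ii}) and (\emph{iii}) is necessary. We show in Section~\ref{sec:critical} that if $m=m_2+O(n)$ then the number of vertices outside the co-$r$-partite component is bounded in probability. Moreover, these vertices span any prescribed graph without an induced $K_{1,k}$ with probability bounded away from zero.

Our second result counts the graphs in the subcritical range.

\begin{theorem}\label{thm:count}
Fix $k\geq3$ and $\epsilon>0$. Suppose $m/n\to\infty$ and $m\leq(\gamma_k-\epsilon)\binom n2$. Put $s:=n-\sqrt{2m/\gamma_k}$ and $b:=\min\{m,\beta(s)\}$. Then
\[
\ln N^\ast_{n,m}(K_{1,k})=L_km+rs\ln n-(1+o(1))\left(\frac{r^2s^2}{2b}\ln n+L_kb\right).
\]
\end{theorem}

For $m=\Theta(n^2)$, the first term is the one given by \cite[Theorem~1.1]{vdP}, and the other two have orders $n\log n$ and $n\sqrt{\log n}$. The next theorem refines \cite[Theorems~1.2 and~1.4]{vdP} in the same way. It includes the critical point.

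\begin{theorem}\label{thm:gnp}
Fix $k\geq3$ and $p\in(0,p_k]$, and put $L(p):=\ln\frac{1-p}{p}$. The probability that $G(n,p)$ has no induced $K_{1,k}$ is
\[
(1-p)^{\binom n2}\exp\Big(rn\ln n-(1+o(1))\,rn\sqrt{2L(p)\ln n}\Big)\,.
\]
Conditioned on this event, $G(n,p)$ is with high probability an $r$-line graph with $(1+o(1))\,rn\sqrt{\ln n/(2L(p))}$ edges.
\end{theorem}

For example, if $p\leq\frac{3-\sqrt5}{2}$ then $G(n,p)$ conditioned to be claw-free is almost always the line graph of a multigraph.

Finally, the co-$r$-partite phase ends at the threshold of \cite{BMSW}. Let
\[
m_3:=\frac{r-1}{2r}\Big[r\Big(\frac{2r+2}{r+2}\Big)^{\frac1{r-1}}\Big]^{\frac2{r+2}}\,n^{2-\frac2{r+2}}(\ln n)^{1/(\binom{r+1}2-1)}\,.
\]

\begin{proposition}\label{prop:dense}
Fix $k\geq3$ and $\epsilon>0$, and suppose $\overline m:=\binom n2-m=o(n^2)$. If $\overline m\geq(1+\epsilon)m_3$ then almost every graph in $\cF^\ast_{n,m}(K_{1,k})$ is co-$r$-partite. If $n\ll\overline m\leq(1-\epsilon)m_3$ then almost none is.
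\end{proposition}

\subsection{Overview of proofs}
The threshold $m_1$ comes from the following competition. There are about $\exp(rn(1-1/a)\ln n)$ graphs in which every vertex lies in $r$ cliques of size $a$, and each has about $rna/2$ edges. One more edge therefore adds about $2\ln n/a^2$ to the entropy. In a co-$r$-partite component of density $\gamma_k$, one more edge adds $L_k$. The two rates agree at $a=\sqrt{2\ln n/L_k}$, which corresponds to $m=m_1$.

The main tool is a deterministic statement, Theorem~\ref{thm:local}, valid at every large maximum degree $D$, however small $D$ is compared with $n$. Give a graph $G$ the weight $e^{-L_ke(G)}$. The theorem says that either some vertex can be deleted and then restored at total weight $n^{O(1)}e^{-\Omega(D)}$, or the graph near its largest cliques is \emph{exactly} a blow-up of an $(r-1)$-regular graph. There are no defect edges left to analyze.

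To count with this theorem, we need to know how $N^\ast_{n,m}$ changes when a few vertices and edges are removed. We tilt the count by suitable powers and pass to a pair $(n',m')$ that maximizes the tilted count. At that pair the required inequalities hold automatically, and they yield the typical structure. This structure then provides enough switchings to transfer the inequalities back to $(n,m)$.

\subsection{Related work}
For $k=2$ the graphs in question are disjoint unions of cliques. G\"osgens, L\"uchtrath, Magnanini, Noy, and de Panafieu \cite{GLMNP} analyzed the conditioned $G(n,p)$ in this case by generating functions. They showed that for $p<\frac12$ it has about $n\sqrt{\ln n/(2L(p))}$ edges, so the scale $\sqrt{\log n}$ is already present in their work. Cameron, Prellberg, and Stark \cite{CPS} enumerated line graphs, and McKay, Palmer, Read, and Robinson \cite{MPRR} enumerated claw-free cubic graphs.

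The regular blow-ups in Theorem~\ref{thm:local} are the extremal structures of \cite{vdP}, which are related to earlier work of Marchant and Thomason \cite{MT}. The theorem can be viewed as a local and exact counterpart of the stability theorem for colorings in \cite{vdP}. The idea that sparse structures on the spare vertices decide between competing dense structures is from \cite{PvdP,vdP}. Counting by deleting vertices is the method of Kleitman and Rothschild \cite{KR}, and we use switchings in the manner of McKay \cite{McK}. Our use of ultraproducts follows Elek and Szegedy \cite{ES}.

\subsection{Future directions}
We do not treat $m=O(n)$, although we expect Theorem~\ref{thm:main}(\emph{i}) to remain true there. We also do not determine the width of the window around $m_1$, or the size of the co-$r$-partite component when it first appears.

\subsection{Organization}
Section~\ref{sec:prelim} counts co-$r$-partite graphs and states the local structure theorem. Section~\ref{sec:sub} proves Theorem~\ref{thm:count} and the subcritical part of Theorem~\ref{thm:main}. Section~\ref{sec:gnp} proves Theorem~\ref{thm:gnp}, Section~\ref{sec:critical} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:dense} proves Proposition~\ref{prop:dense}. The local structure theorem is proved in Section~\ref{sec:local}.

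\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We call a graph \emph{star-free} if it has no induced $K_{1,k}$, that is, if every neighborhood has independence number at most $r$. We write $N(X)$ for the set of vertices with a neighbor in $X$, and $N[X]:=N(X)\cup X$. From now on $\gamma:=\gamma_k$, $L:=L_k$, and $\ls:=e^{-L}$. The equation for $p_k$ reads
\begin{equation}\label{eq:crit}
\ls(1+\ls)^{r-1}=1\,.
\end{equation}
Put $\cF_{n,m}:=\cF^\ast_{n,m}(K_{1,k})$ and
\[
f(n,m):=|\cF_{n,m}|\,,\qquad w(n,m):=\ls^mf(n,m)\,,\qquad Z_n:=\sum_mw(n,m)\,.
\]
The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ denotes equality up to constant factors. Our asymptotic statements hold along arbitrary sequences, so they are uniform over the ranges in which we apply them.

Disjoint unions of star-free graphs are star-free. We have $f(n,m)\geq1$ for $0\leq m\leq\binom n2$, by taking a clique, one vertex joined to part of it, and isolated vertices. We also use the fact that a connected graph with independence number $a$ has diameter less than $2a$.

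\subsection{Co-$r$-partite graphs}
Let $C_{N,j}$ be the number of connected co-$r$-partite graphs on $[N]$ with $j$ edges. Define
\[
g(N):=\frac{\gamma N^2-N}{2}\,,\qquad X_N:=\frac{r-1}{2r}N^2\,,\qquad \Psi(N,y):=X_N\,I_{p_k}\Big(p_k+\frac y{X_N}\Big)\,,
\]
where $I_p(x):=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}$. Fix a sufficiently small constant $\eta>0$. For $|y|\leq\eta N^2$, the function $\Psi$ is convex in $y$ and nonincreasing in $N$, and
\begin{equation}\label{eq:Psi}
\Psi\asymp\frac{y^2}{N^2}\,,\qquad \frac{\partial\Psi}{\partial y}\asymp\frac y{N^2}\,,\qquad \Psi=\frac{y^2}{2\sigma^2N^2}+O\Big(\frac{|y|^3}{N^4}\Big)\,.
\end{equation}
A \emph{block} is a connected co-$r$-partite graph with $N$ vertices and $j$ edges such that $|j-g(N)|\leq\eta N^2$.

\begin{lemma}\label{lem:block}
Let $\kappa:=r\ls^{-1/2}$. If $N$ is large and $|j-g(N)|\leq\eta N^2$ then
\[
\ls^j\,C_{N,j}\asymp\kappa^NN^{-(r+1)/2}\,e^{-\Psi(N,\,j-g(N))}\,.
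\]
\end{lemma}
\begin{proof}
Let $X=X_N-O(1)$ be the number of edges of the $r$-partite Tur\'an graph, and let $M:=\binom N2-j$. A partition with parts of sizes $N/r+z_i$ has $X_N-\frac12\sum z_i^2$ crossing pairs. Its parts are therefore cliques in at most $Ce^{-c\sum z_i^2}\binom XM$ graphs with $j$ edges. Summing over partitions gives $C_{N,j}\leq Cr^NN^{-(r-1)/2}\binom XM$.

For the reverse bound, fix a balanced partition and choose the $M$ nonedges at random among the crossing pairs. Let $x:=1-M/X$. With high probability the graph is connected, any two vertices in one part have $(1+(r-1)x^2+o(1))N/r$ common neighbors, and any two in different parts have $(2x+(r-2)x^2+o(1))N/r$. These values differ, so the graph determines the unordered partition.

Finally, $\ls^j\binom XM=\ls^{\binom N2-X}(1+\ls)^X\,\bbP\{\mathrm{Bin}(X,p_k)=X-M\}$. By \eqref{eq:crit} and Stirling's formula, this is $\asymp\ls^{-N/2}N^{-1}e^{-\Psi}$.
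\end{proof}

Let $\nu(j)=\sqrt{2j/\gamma}+O(1)$ be the least positive integer $N$ with $g(N)\geq j$. Since $\kappa>1$, the lemma gives
\begin{equation}\label{eq:nu}
C_{\nu(j),j}\geq\ls^{-j}\ \text{ for large }j\,,\qquad w(\nu(j),j)\geq c\ \text{ for all }j\,.
\end{equation}
The next lemma says that two blocks can be merged cheaply, and that doing so frees many vertices.

\begin{lemma}\label{lem:merge}
Let $N_1\geq N_2$ be large, and suppose $|j_i-g(N_i)|\leq\eta N_i^2$ for $i=1,2$. There is an $N$ with $N_1\leq N\leq N_1+\frac34N_2$ such that
\[
\frac{C_{N_1,j_1}}{N_1!}\cdot\frac{C_{N_2,j_2}}{N_2!}\leq N_1\,C^{N_2}\,\frac{C_{N,j_1+j_2}}{N!}\,.
\]
\end{lemma}
\begin{proof}
Put $y_1:=j_1-g(N_1)$ and $y(N):=j_1+j_2-g(N)$. Let $N^+>N_1$ be least such that $y(N^+)<y_1$. Take $N:=N^+$ if $y_1\geq0$, and $N:=N^+-1$ otherwise. Then $y(N)$ lies between $0$ and $y_1$, or else $|y(N)|\leq N$. In both cases $\Psi(N,y(N))\leq\Psi(N_1,y_1)+O(1)$. Also
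\[
N-N_1\leq\frac{j_2}{\gamma N_1-1}+1\leq\frac{2N_2^2}{3N_1}+1\,.
\]
Since $\ln(2x)/x$ is decreasing for $x\geq2$, we get $N!/N_1!\leq2N_1(2N_2)^{N_2}\leq N_1C^{N_2}N_2!$. Now apply Lemma~\ref{lem:block}.
\end{proof}

\subsection{Removable vertices}
Let $\phi(x):=-x\ln x-(1-x)\ln(1-x)-Lx$. Then $\phi(0)=0$ and $\phi(1)=-L$. By \eqref{eq:crit}, the maximum of $\phi$ is $L/(r-1)$, and it is attained only at $p_k$.

\begin{definition}[Cheap vertex]
Let $v$ be a vertex of a star-free graph and let $I$ be a maximal independent subset of $N(v)$. Thus $|I|\leq r$, and $U:=N[I]\setminus\{v\}$ contains $N(v)$. Given a set $W$ of vertices other than $v$, divide $U$ into cells $Q$ according to the set of neighbors in $W$, and put
\[
\Phi(v,I,W):=\sum_Q|Q|\,\phi\Big(\frac{|N(v)\cap Q|}{|Q|}\Big)\,.
\]
We call $v$ \emph{$(T,D)$-cheap} if $\Phi(v,I,W)\leq-D/T$ for some $I$ and $W$ with $|W|\leq T$.
\end{definition}

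Fix a constant $\tau$ with $2p_k+(r-2)p_k^2<\tau r\gamma<1+(r-1)p_k^2$.

\begin{definition}[Tame vertex]
For a vertex $u$ of $G-v$, let $K_u$ consist of $u$ and those neighbors of $u$ that have at least $\tau d(u)$ common neighbors with $u$. We call $v$ \emph{tame} if, for some $u$,
\[
K_u\subseteq N_G(v)\subseteq N[K_u]\qquad\text{and}\qquad|N[K_u]|\leq r(|K_u|+1)\,.
\]
Here $K_u$ and $N[K_u]$ are computed in $G-v$.
\end{definition}

\begin{lemma}\label{lem:restore}
Given $G-v$, the number of possibilities for a neighborhood $N(v)$ of size $j$ is at most
\begin{enumerate}[label=\textit{(\roman*)}]
\item $(|U|+1)^{2^T}e^{-D/T}\ls^{-j}$ if $v$ is $(T,D)$-cheap with given $I$ and $W$;
\item $2^r\ls^{-j}$ if $v$ is tame with given $u$.
\end{enumerate}
If $G$ has at most $n$ vertices and $I,W,u$ are not given, the bounds become $n^{O_T(1)}e^{-D/T}\ls^{-j}$ and $2^rn\ls^{-j}$.
\end{lemma}
\begin{proof}
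For (\emph{i}), choose the numbers $|N(v)\cap Q|$ and use $\binom{|Q|}{i}\ls^i\leq e^{|Q|\phi(i/|Q|)}$. For (\emph{ii}), the sum of $\ls^{|A|}$ over $K_u\subseteq A\subseteq N[K_u]$ is at most $\ls^{|K_u|}(1+\ls)^{(r-1)|K_u|+r}$. This is at most $2^r$ by \eqref{eq:crit}.
\end{proof}

A \emph{blow-up with $h$ parts} is a graph partitioned into $h$ cliques, indexed by the vertices of an $(r-1)$-regular graph $\Gamma$, such that edges join two different cliques only when their indices are adjacent in $\Gamma$. Necessarily $h\geq r$.

\begin{theorem}[Local structure]\label{thm:local}
For all $\eta>0$ and $R\geq r$ there is a $T$ with the following property. Let $G$ be a star-free graph with maximum degree $D\geq T$ and no $(T,D)$-cheap vertex.
\begin{enumerate}[label=\textit{(\roman*)}]
\item $G$ has a tame vertex whose neighborhood contains $\sqrt D$ disjoint induced three-vertex paths.
\item If $G$ is connected then one of the following holds.
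\begin{enumerate}[label=\textit{(\alph*)}]
\item $G$ is a blow-up with $h\leq R$ parts, and all its degrees are $(1\pm\eta)\gamma r\,v(G)/h$.
\item $r\geq3$, and $G$ contains $R$ disjoint cliques of size at least $D/(2r)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, every star-free graph has a vertex that is cheap, tame, or of degree less than $T$. Lemma~\ref{lem:restore} then gives $Z_n\leq(n+1)^CZ_{n-1}$, so
\begin{equation}\label{eq:crude}
1\leq Z_n\leq(n+1)^{Cn}\,.
\end{equation}

\section{The Subcritical Regime}\label{sec:sub}
Throughout this section, fix $\delta>0$ and assume $m/n\to\infty$ and $m\leq(\gamma-\delta)\binom n2$. Let $R$ be a large constant, take $T=T(\eta,R)$ from Theorem~\ref{thm:local}, and put
\[
\zeta:=\frac1{80r^2T}\,,\qquad z:=n^{r-\zeta}\,,\qquad\ell:=\frac{\ln n}{20r}\,,\qquad\lambda:=\ls e^\theta\,,
\]
where $\theta:=0$ if $m\leq(1-\delta)m_1$ and $\theta:=\ln^{-2}n$ otherwise. For $n'\leq n$ and $m'\leq m$ define
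\[
P(n',m'):=f(n',m')\,z^{-n'}\lambda^{m'}\,.
\]
Call $(n',m')$ \emph{stable} if $P(n',m')\geq(\max P)/\ln^2n$. A stable pair satisfies
\begin{equation}\label{eq:stable}
f(n'-t,m'-j)\leq(\ln^2n)\,z^{-t}\lambda^jf(n',m')\qquad\text{for all }t,j\geq0\,.
\end{equation}
We first find the typical structure at any stable pair, and then show that $(n,m)$ is stable.

\subsection{Typical structure at a stable pair}
A vertex is \emph{pure} if its neighborhood has exactly $r$ components. In a star-free graph these components are then cliques. For a vertex set $X$, let $\omega(X)$ be the number of components of the graph induced on $N(X)\setminus X$.

\begin{lemma}\label{lem:line}
If $G$ is star-free and $\omega(X)\geq(r-1)|X|$ whenever $1\leq|X|\leq3$, then $G$ is an $r$-line graph.
\end{lemma}
\begin{proof}
If every component of $N(v)$ is a clique then $v$ lies in at most $r$ maximal cliques. Otherwise $N(v)$ consists of $r-2$ cliques and one component $\Gamma_v$ with independence number $2$.

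Let $aub$ be an induced path in $\Gamma_v$. Then $avb$ is an induced path in $\Gamma_u$, and $\{a,b\}$ dominates $\Gamma_u\cup\Gamma_v$. Since $\omega(\{u,v\})\geq2r-2$, the vertices $a$ and $b$ lie in different components of $(\Gamma_u\cup\Gamma_v)\setminus\{u,v\}$. Hence
\begin{equation}\label{eq:cut}
\Gamma_v-u\text{ consists of two cliques $A\ni a$ and $B\ni b$ with no edges between them.}
\end{equation}
If $u$ is adjacent to all of $A\cup B$ then $v$ lies in exactly $r$ maximal cliques. Otherwise, say $a'\in A$ is not adjacent to $u$. Applying \eqref{eq:cut} to the path $a'au$ shows that $\Gamma_v$ consists of the cliques $A$ and $B+u$, joined by the single edge $au$. In this case call $v$ \emph{special}. It lies in $r+1$ maximal cliques, one of which is the triangle $Q_v:=\{v,a,u\}$.

Take all maximal cliques of $G$, and remove each special vertex $v$ from $Q_v$. Now every vertex lies in at most $r$ of the sets. Suppose some edge is no longer covered. By symmetry it is $va$, in the notation above. The other maximal clique containing $va$ is $A+v$, so $a$ is special and $Q_a=A+v=\{v,a,a'\}$. Thus $\Gamma_a$ consists of the clique $\{u,v\}$ and a clique $A'\ni a'$, joined by the single edge $va'$. In particular, $v$ is the only common neighbor of $a$ and $u$. By \eqref{eq:cut}, $\Gamma_u-v$ therefore consists of $\{a\}$ and a clique $B'\ni b$. For $X:=\{u,v,a\}$ we get
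\[
(\Gamma_u\cup\Gamma_v\cup\Gamma_a)\setminus X=A'\cup(B\cup B')\,,
\]
which has at most two components. So $\omega(X)\leq3(r-2)+2$, a contradiction.
\end{proof}

Call $G$ \emph{good} if $G=G_1\sqcup G_2$, where $G_1$ is empty or a block on at least $\ln^2n$ vertices, and $G_2$ is an $r$-line graph with maximum degree at most $\ell$ and at most $\sqrt n$ impure vertices.

\begin{proposition}\label{prop:good}
If $(n',m')$ is stable then a uniformly random $G\in\cF_{n',m'}$ is good with probability $1-o(1)$ as $n\to\infty$. If $\theta=0$ then $G_1$ is empty with probability $1-o(1)$.
\end{proposition}
\begin{proof}
We use \eqref{eq:stable} as follows. Consider sets $X$ of $t$ vertices that meet $j$ edges and have some given property. Suppose that $X$ and $G-X$ leave at most $M\ls^{-j}$ possibilities for $G$. Then the expected number of such sets is at most
\begin{equation}\label{eq:removal}
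(\ln^2n)\,(n/z)^t\,e^{\theta j}M\,.
\end{equation}
Call a component \emph{large} if its maximum degree $D$ is at least $\ln^2n$. Steps 1--4 deal with large components. Each of them gives a bound $n^{-\omega(1)}$ for fixed values of a bounded number of integer parameters, so we may sum over those values.

\step{Step 1: cheap vertices.} By Lemma~\ref{lem:restore} and \eqref{eq:removal}, a large component of maximum degree $D$ contains a $(T,D)$-cheap vertex with probability at most $n^{O(1)}e^{-D/T+\theta D}$. So we may assume that every large component satisfies (\emph{a}) or (\emph{b}) of Theorem~\ref{thm:local}.

\step{Step 2: alternative (\emph{b}).} Here $r\geq3$. Put $t:=\lfloor RD/(4r)\rfloor$. After fewer than $t$ vertices of the component are deleted, one of the $R$ cliques still has $D/(4r)$ vertices. We can therefore delete $t$ vertices one at a time, each of them $(T,D/(5r))$-cheap or tame when it is deleted. They meet $j\leq tD$ edges. By Lemma~\ref{lem:restore}, there are at most $(Cn^2)^t\ls^{-j}f(n'-t,m'-j)$ such graphs, where we have included the choice of the deleted vertices and of their order.

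Since $R$ is large, $\nu(j)\leq t/(4r)$. By \eqref{eq:nu} and \eqref{eq:stable},
\[
\ls^{-j}f(n'-t,m'-j)\leq Cf(n'-t+\nu(j),m')\leq C(\ln^2n)\,n^{-5t/2}f(n',m')\,.
\]
So this alternative has probability $n^{-\omega(1)}$.

\step{Step 3: blow-ups with more than $r$ parts.} For a fixed $\Gamma$ and fixed parts of sizes $x_i$ with sum $t$, the sum of $\ls^{e(\cdot)}$ over all blow-ups is
\[
\ls^{\sum_i\binom{x_i}2}(1+\ls)^{\sum_{ii'\in E(\Gamma)}x_ix_{i'}}\leq\ls^{-t/2}\,,
\]
by \eqref{eq:crit} and $2x_ix_{i'}\leq x_i^2+x_{i'}^2$. So a given $t$-set carries at most $C^t\ls^{-j}$ blow-ups with $j$ edges and at most $R$ parts. In alternative (\emph{a}) with $h>r$, the degree condition gives $N:=\nu(j)\leq(1-c)t$. By \eqref{eq:nu}, the number of graphs with such a large component is at most
\begin{align*}
\binom{n'}tC^t\ls^{-j}f(n'-t,m'-j)&\leq C^tn^{t-N}\binom{n'-t+N}NC_{N,j}\,f(n'-t,m'-j)\\
&\leq C^tn^{t-N+1}f(n'-t+N,m')\,.
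\end{align*}
The last inequality holds because a graph has at most $n$ components. By \eqref{eq:stable}, the probability is at most $n^2C^t(n/z)^{ct}$. We may now assume that every large component satisfies (\emph{a}) with $h=r$, and so is a block.

\step{Step 4: two blocks.} Suppose there are two large blocks, with parameters $(N_1,j_1)$ and $(N_2,j_2)$, where $N_1\geq N_2$. Put $t:=N_1+N_2$ and $j:=j_1+j_2$, and take $N$ from Lemma~\ref{lem:merge}. The number of such graphs is at most
\[
\frac{n'!}{(n'-t)!}\cdot\frac{C_{N_1,j_1}C_{N_2,j_2}}{N_1!\,N_2!}\,f(n'-t,m'-j)\leq C^{N_2}n^{t-N+2}f(n'-t+N,m')\,.
\]
Since $t-N\geq N_2/4$, this is negligible by \eqref{eq:stable}. If $\theta=0$ then even one large block is unlikely, by \eqref{eq:removal} with $M=C^t$.

\step{Step 5: intermediate degrees.} Suppose a component $H$ has maximum degree $D$ with $\ell<D<\ln^2n$. Put $t:=\lceil2/\zeta\rceil$. Repeatedly delete from $H$ a vertex that is cheap for the current maximum degree, or tame as in Theorem~\ref{thm:local}(\emph{i}). Stop as soon as some vertex $x$ has $t$ deleted neighbors, and let $X$ be the set of these neighbors. Until then, a neighborhood of size $D$ has lost fewer than $t$ vertices, and it has independence number at most $r$. So the current maximum degree is at least $\ell/(2r)$, and the process is well defined.

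We reconstruct $G$ from $X$ and $G-X$ in three stages. First name $x$. For each $v\in X$, name one vertex in each component of $N_G(v)\setminus X$ that does not contain $x$. This takes at most $r-1$ vertices. If $v$ was deleted as a tame vertex it takes at most $r-2$, because $N_G(v)\setminus X$ contains an induced three-vertex path.

All vertices within distance $3$ of $X$ now lie in a known set of size $\ln^{O(1)}n$. At a total cost of $\ln^{O(1)}n$, we next name the order in which $X$ was deleted and, for each $v\in X$, the following data:
\begin{itemize}
\item the sets $I$ and $W$ if $v$ was cheap, omitting members of $W$ with no neighbor in $U$;
\item the vertex $u$ and a maximal independent subset $I\ni u$ of the neighborhood of $v$ at its deletion, if $v$ was tame;
\item the at most $(r+1)t$ vertices of $N_G(v)\cup N_G[I]$ that were deleted before $v$.
\end{itemize}

Finally restore the vertices of $X$ in reverse order. When $v$ is restored, the data determine its cells if it was cheap, and the sets $K_u$ and $N[K_u]\cap N[I]$ if it was tame. So the bounds (\emph{i}) and (\emph{ii}) of Lemma~\ref{lem:restore} apply, with $|U|=\ln^{O(1)}n$. Since $e^{-\ell/(2rT)}=n^{-2\zeta}$, we may take $M=n^{1+(r-1-2\zeta)t+o(1)}$. As $j\leq t\ln^2n$, the sum of \eqref{eq:removal} over $j$ is at most $n^{1-\zeta t+o(1)}=o(1)$.

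\step{Step 6: small degrees.} Let $G_2$ be the union of the components of maximum degree at most $\ell$, and let $X\subseteq V(G_2)$ have size $t\leq3$. To restore $X$, name one vertex in each component of $N(X)\setminus X$. These components have bounded diameter. So at cost $\ln^{O(1)}n$ we can name, for each $v\in X$, a maximal independent subset $I_v$ of $N(v)\setminus X$. Then choose $N(v)\setminus X$ as a subset of $N[I_v]$, and choose the edges inside $X$. This gives
\[
M=n^{\omega(X)+o(1)}\,2^{r(\ell+1)t}\leq n^{\omega(X)+t/20+o(1)}\,.
\]
By \eqref{eq:removal}, the expected number of such sets with $\omega(X)<(r-1)t$ is at most $n^{-1+3(\zeta+1/20)+o(1)}=o(1)$. Likewise, the expected number of impure vertices in $G_2$ is at most $n^{\zeta+1/20+o(1)}$. Lemma~\ref{lem:line} and Markov's inequality complete the proof.
\end{proof}

\subsection{The counting argument}
\begin{lemma}\label{lem:lower}
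If $b/s\to\infty$ and $b=O(s\sqrt{\ln s})$ then
\[
\ln f(s,b)\geq rs\ln s-(1+o(1))\frac{r^2s^2}{2b}\ln s\,.
\]
\end{lemma}
\begin{proof}
Put $a:=\lfloor2b/(rs)\rfloor$ and $q:=\lfloor(s-s^{2/3})/a\rfloor$, and fix $a$ disjoint layers of $q$ vertices. We build $r$ partitions of their union into $q$ cliques, each clique having one vertex in every layer, so that all the cliques are edge-disjoint.

Add the layers one at a time. For each partition in turn, match the new layer to the $q$ partial cliques, never assigning a vertex to a clique in which it already has a neighbor. Each vertex and each clique is in at most $ra$ forbidden pairs. By M.~Hall's theorem \cite{Hall}, a bipartite graph that has a perfect matching and minimum degree $d$ has at least $d!$ perfect matchings. So there are at least $(q-ra)!$ choices each time.

Every vertex outside the first layer has exactly $r$ neighbors in that layer, so each graph arises at most $r!^s$ times. The graphs are $r$-line graphs, and the logarithm of their number is at least
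\[
r(a-1)\ln(q-ra)!-O(s)=rs(1-1/a)\ln s-O(s\ln a)\,.
\]
They have between $b-O(s)$ and $b$ edges. Supply the missing edges by a fixed star-free graph on the at least $s^{2/3}$ unused vertices.
\end{proof}

Define
\[
N_0:=\sqrt{2m/\gamma}\,,\qquad s_0:=n-N_0\geq cn\,,\qquad F(b):=\frac{r^2s_0^2}{2b}\ln n+Lb\,.
\]
The function $F$ is minimized at $b^\ast:=rs_0\sqrt{\ln n/(2L)}\sim\beta(s_0)$. Put $b_0:=\min\{m,\lfloor b^\ast\rfloor\}$, so that $cn\sqrt{\ln n}\leq F(b_0)=o(n\ln n)$. Place $m-b_0$ edges on $\nu(m-b_0)$ vertices using \eqref{eq:nu}, and place $b_0$ edges on $s_0-O(1)$ other vertices using Lemma~\ref{lem:lower}. This gives
\begin{equation}\label{eq:lower}
\ln w(n,m)\geq rs_0\ln n-(1+o(1))F(b_0)\,.
\end{equation}

For a good graph, write $N,j$ for the numbers of vertices and edges of $G_1$, and $s,b$ for those of $G_2$. A \emph{free clique} is a maximal clique of $G_2$ all of whose vertices are pure. Let $q$ be the number of free cliques. Free cliques are edge-disjoint, and at most $\ell\sqrt n$ edges meet impure vertices of $G_2$. Hence
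\begin{equation}\label{eq:free}
\sum_{K\text{ free}}|K|=rs-o(n)\,,\qquad\sum_{K\text{ free}}\binom{|K|}2\leq b\,.
\end{equation}

\begin{lemma}\label{lem:rough}
Let $(n',m')$ be stable with $P(n',m')\geq P(n,m)$. Then almost every $G\in\cF_{n',m'}$ is good and satisfies $N=N_0+O(\sqrt n\ln^2n)$ and
\begin{equation}\label{eq:rough}
q\ln n+Lb+\zeta(n-n')\ln n\leq(1+o(1))F(b_0)\,.
\end{equation}
\end{lemma}
\begin{proof}
A clique cover showing that $G_2$ is an $r$-line graph must use every free clique. Give each vertex $r$ slots and pad the cover with singletons. The cover is then described by a partition of the $rs$ slots into $q'\geq q$ classes. There are at most $(q')^{rs}/q'!\leq e^{O(n)}n^{rs-q}$ such partitions.

Classify the good graphs by $(N,j,q)$. By Proposition~\ref{prop:good}, almost every $G$ is good and lies in a class of size at least $e^{-n}f(n',m')$. For such a graph, Lemma~\ref{lem:block} gives
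\begin{equation}\label{eq:upper}
\ln w(n',m')\leq(rs-q)\ln n-Lb-\Psi+O(n)\,,
\end{equation}
where $\Psi:=\Psi(N,j-g(N))$, or $\Psi:=0$ if $G_1$ is empty. Combining this with \eqref{eq:lower}, $s=n'-N$, and $P(n',m')\geq P(n,m)$, we obtain
\[
q\ln n+Lb+\Psi+\zeta(n-n')\ln n+\theta(m-m')\leq r(N_0-N)\ln n+(1+o(1))F(b_0)\,.
\]
The right-hand side is $O(n\ln n)$. Hence $\Psi=O(n\ln n)$, and \eqref{eq:Psi} gives $N=\sqrt{2j/\gamma}+O(\sqrt{n\ln n})$. Also $m-j=(m-m')+b=O(n\ln^3n)$; when $\theta=0$ this holds simply because $m\leq m_1$. The estimate for $N$ follows, and substituting it above gives \eqref{eq:rough}.
\end{proof}

\subsection{Switchings}
\begin{proposition}\label{prop:stable}
The pair $(n,m)$ is stable.
\end{proposition}
\begin{proof}
Let $(n',m')$ maximize $P$, and let $Y_i(G)$ be the number of free cliques of size $i$. By Lemma~\ref{lem:rough}, almost every $G\in\cF_{n',m'}$ is good with $s\sim s_0$, $q=o(n)$, and $b=O(n\sqrt{\ln n})$. Consider the pairs (free clique, vertex in it). By \eqref{eq:free}, for all but $o(n)$ of these pairs the size of the clique tends to infinity. The mean size over all pairs is at most $(2+o(1))b/(rs)+1$.

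By Markov's inequality and the pigeonhole principle, there are an integer $a$ and a family $\cG\subseteq\cF_{n',m'}$ of good graphs such that
\[
a\to\infty\,,\qquad a=O(\sqrt{\ln n})\,,\qquad|\cG|\geq\frac{f(n',m')}{\ln n}\,,\qquad Y_a\geq\frac n{\ln^2n}\ \text{ on }\cG\,.
\]
If $\theta=0$ then $b\leq(1-\delta)m_1$ and $s\sim n$, so we may also require
\begin{equation}\label{eq:smalla}
a\leq(1-\delta/2)\sqrt{2\ln n/L}\,.
\end{equation}

\step{The operations.} Each of the following acts on free cliques at pairwise distance at least $3$. To \emph{move} a vertex from $K$ to $K'$ is to delete its edges to $K$ and join it to all of $K'$.
\begin{enumerate}
\item[(U)] Move a vertex from an $a$-clique to another $a$-clique. This adds one edge.
\item[(D)] Move a vertex from an $(a+1)$-clique to an $(a-1)$-clique. This removes one edge.
\item[(C)] Detach one vertex from each of $a$ different $a$-cliques, and make these vertices a new clique. This removes $\binom a2$ edges.
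\item[(E)] Move the vertices of an $a$-clique into $a$ other $a$-cliques, one into each. This adds $\binom{a+1}2$ edges.
\item[(V)] Join the new vertex $n'+1$ to $r$ different $a$-cliques. This adds $ra$ edges.
\end{enumerate}
The vertices in these cliques remain pure, and no other neighborhood changes as an induced subgraph. So the graph remains star-free and all other free cliques are unaffected.

We apply at most $\ln^{21}n$ operations to a graph of $\cG$. Throughout, the degrees in $G_2$ stay below $\ln n$, so $G_2$ can be recognized. Each free clique is within distance $2$ of only $\ln^{O(1)}n$ others, and each $Y_i$ changes by at most $\ln^{O(1)}n$. In particular,
\[
\Lambda(G):=\frac{(a+1)(Y_{a-1}+\sqrt n)(Y_{a+1}+\sqrt n)}{aY_a^2}
\]
changes by a factor $1+O(n^{-1/3})$.

Suppose that, for each application $G\to G'$ of an operation to a family, the number of applications at $G$ is at least $x$ times the number ending at $G'$. Then by double counting the family of results is at least $x$ times as large as the original family. We call $x$ a \emph{gain}. The operations have the following gains.
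\begin{itemize}
\item (U) can be applied in $(1-O(n^{-1/3}))aY_a^2$ ways and undone in at most $(a+1)Y_{a-1}Y_{a+1}$ ways. On a family where $\Lambda\leq x$, it has gain $(1-O(n^{-1/3}))/x$.
\item On a family where $\Lambda\geq x\geq n^{-o(1)}$, we have $Y_{a\pm1}\geq n^{1-o(1)}$. The same counts then show that (D) has gain $(1-O(n^{-1/3}))x$.
\item (C) can be applied in at least $n^{a-o(1)}$ ways and undone in at most $a!(rn)^{a+1}$ ways. It has gain $n^{-1-o(1)}$.
\item (E) can be applied in at least $n^{a+1-o(1)}$ ways and undone in at most $(rn)^a$ ways. It has gain $n^{1-o(1)}$.
\item (V) can be applied in at least $n^{r-o(1)}$ ways and undone in at most $r!$ ways. It has gain $n^{r-o(1)}$.
\end{itemize}

\step{The number of vertices.} Put $x:=n^{-2/\binom a2}$. Suppose $\Lambda\leq x$ on at least half of $\cG$. Applying (C) once and (U) $\binom a2$ times gives $f(n',m')\geq n^{1-o(1)}|\cG|$, which is impossible. So $\Lambda\geq x$ on at least half of $\cG$. Applying (V) once and (D) $ra$ times gives
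\[
f(n'+1,m')\geq n^{r-o(1)}x^{ra}|\cG|=n^{r-o(1)}|\cG|>z\,f(n',m')\,.
\]
By the maximality of $P(n',m')$, we conclude that $n'=n$.

\step{The number of edges.} Put $J:=\lceil\ln^{10}n\rceil$. We claim that $m-m'<J$. If $\theta=0$ then \eqref{eq:smalla} gives $\ls^{\binom{a+1}2}\geq n^{-1+c}$. So (E) shows that $P(n,m'+\binom{a+1}2)>P(n,m')$, and the claim follows.

If $\theta>0$, put $t:=\nu(J)=O(\ln^5n)$ and delete $t$ vertices from the part $G_2$ of each graph in $\cG$. They meet $i\leq t\ell$ edges, and they can be chosen and restored in at most $\exp(O(\ln^7n))$ ways. Lemma~\ref{lem:block} gives $C_{t,J+i}\geq\ls^{-J}$. Therefore
\[
f(n,m')\leq e^{O(\ln^7n)}\max_{i\leq t\ell}f(n-t,m'-i)\leq e^{O(\ln^7n)}\ls^J\,f(n,m'+J)\,.
\]
Since $\theta J\geq\ln^8n$, we get $P(n,m'+J)>P(n,m')$, and the claim follows again.

Now suppose $\Lambda\geq\lambda e^{1/J}$ on at least half of $\cG$. Applying (D) $J^2$ times gives $P(n,m'-J^2)\geq e^JP(n,m')/(3\ln n)$, contradicting maximality. So $\Lambda\leq\lambda e^{1/J}$ on at least half of $\cG$. Applying (U) $m-m'$ times gives $P(n,m)\geq P(n,m')/(6\ln n)$, as required.
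\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}, and of Theorem~\ref{thm:main} for $m\leq(\gamma-\delta)\binom n2$]
By Proposition~\ref{prop:stable}, Proposition~\ref{prop:good} and Lemma~\ref{lem:rough} apply at $(n,m)$. Taking $\delta\leq\epsilon$, the statement about $\theta=0$ gives Theorem~\ref{thm:main}(\emph{i}).

In general, almost every $G$ is good, with $s=s_0+O(\sqrt n\ln^2n)$ and $q=o(n)$. By \eqref{eq:free} and the Cauchy--Schwarz inequality, $q\geq(rs-o(n))^2/(2b+rs)$. Hence $b/n\to\infty$ and
\[
q\ln n+Lb\geq(1-o(1))F(b)\geq(1-o(1))F(b_0)\,,
\]
where the last inequality uses $b\leq m$. With \eqref{eq:upper} and \eqref{eq:lower}, this proves Theorem~\ref{thm:count}. With \eqref{eq:rough}, it gives $F(b)\sim F(b_0)$. Since $F(b)=Lb^\ast(b/b^\ast+b^\ast/b)$ and $b\leq m$, it follows that $b\sim b_0$. As $s_0\sim n(1-\sqrt{m/m_2})$, this proves the assertions about $G_2$.

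If $m\geq(1+\epsilon)m_1$ then $j\sim m-\beta(s_0)\geq cm$. Since $G_1$ is a block and $\eta$ may be arbitrarily small, $N\sim\sqrt{2j/\gamma}$. Finally, there are $C_{N,j}\geq e^{cN^2}$ equally likely choices for $G_1$ on its vertex set, and only $N^{O(N)}$ of them are $r$-line graphs.
\end{proof}

\section{The Conditional Erd\H{o}s--R\'enyi Random Graph}\label{sec:gnp}
We first record three consequences of the previous section.

\begin{lemma}\label{lem:tails}
Fix $\delta>0$ and let $n$ be large.
\begin{enumerate}[label=\textit{(\roman*)}]
\item If $m\geq\gamma n^2/4$ then $w(n,m)\leq n^{rn/2}$.
\item If $n\ll m\leq(1-\delta)m_1$ then $w(n,m')\leq(\ln^2n)\,w(n,m)$ for all $m'\leq m$.
\item If $n\ll m\leq(\gamma-\delta)\binom n2$ then $f(n-t,m)\leq(\ln^2n)\,n^{-3t/2}f(n,m)$ for all $t\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (\emph{ii}) and (\emph{iii}) follow from \eqref{eq:stable} and Proposition~\ref{prop:stable}. For (\emph{i}), let $A$ be a large integer constant and put $b:=\lfloor n\sqrt{\ln n}\rfloor$. Taking disjoint unions gives $w(n,m)\leq w(An,m+b)/w(An-n,b)$. Applying Theorem~\ref{thm:count} to the numerator and the denominator, we get
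\[
\ln w(n,m)\leq r\big(n-\sqrt{2m/\gamma}\big)\ln n+o(n\ln n)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
Put $x:=p/(1-p)\leq\ls$ and $Z:=\sum_mx^mf(n,m)$. The probability to be estimated is $(1-p)^{\binom n2}Z$, and the conditional law gives $G$ the probability $x^{e(G)}/Z$. For $n\ll m\leq(1+o(1))m_1$, Theorem~\ref{thm:count} reads
\begin{equation}\label{eq:gnp}
\ln\big(x^mf(n,m)\big)=rn\ln n-(1+o(1))\Big(\frac{r^2n^2}{2m}\ln n+L(p)\,m\Big)\,.
\end{equation}
The expression in parentheses has minimum $rn\sqrt{2L(p)\ln n}$, attained at $m_p:=rn\sqrt{\ln n/(2L(p))}\leq m_1$. This gives the lower bound on $Z$.

By Lemma~\ref{lem:tails}(\emph{i}) and (\emph{ii}), the terms with $m\geq\gamma n^2/4$ or $m\leq n\ln^{1/4}n$ contribute $o(Z)$. For every other $m$, almost all graphs in $\cF_{n,m}$ are good and have $b\sim b_0$. In particular $\frac12n\ln^{1/4}n\leq b\leq2m_1$. By Lemma~\ref{lem:block} and Lemma~\ref{lem:tails}(\emph{iii}), those with $G_1$ nonempty contribute at most
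\[
\sum_{N\geq\ln^2n}\binom nNC^N\sum_bx^bf(n-N,b)\leq Z\ln^2n\sum_{N\geq\ln^2n}\big(Cn^{-1/2}\big)^N=o(Z)\,,
\]
where $b$ runs over the range just stated. So with high probability $G=G_2$ is an $r$-line graph and $m=b\leq(1+o(1))m_1$. Now \eqref{eq:gnp} gives the upper bound on $Z$ and shows that $m\sim m_p$ with high probability.
\end{proof}

\section{The Critical Density}\label{sec:critical}
Throughout this section $m\sim\gamma\binom n2$.

\begin{lemma}\label{lem:giant}
Almost every $G\in\cF_{n,m}$ has a component that is a block on $n-o(n)$ vertices.
\end{lemma}
\begin{proof}
Put $\xi:=|m-g(n)|/n^2+n^{-1/4}$ and $\theta:=\sqrt\xi$, and let $m'\leq m$ maximize $e^{\theta m'}w(n,m')$. Lemma~\ref{lem:block} gives $w(n,m)\geq e^{-O(\xi^2n^2)}$. With \eqref{eq:crude}, this shows that $m-m'=O(\xi^{3/2}n^2)$ and $w(n,m')\geq e^{-O(\xi^2n^2)}$.

Suppose $m''\in\{m',m\}$ satisfies $e^{\theta m''}w(n,m'')\geq c\,e^{\theta m'}w(n,m')$. We show that the conclusion holds for $m''$. A graph in $\cF_{n,m''}$ has maximum degree $D\geq(\gamma-o(1))n$. For fixed $T$, Lemma~\ref{lem:restore} and $f(n-1,\cdot)\leq f(n,\cdot)$ show that it has a $(T,D)$-cheap vertex with probability at most $n^{O(1)}\max_De^{-D/T+\theta D}=o(1)$. Apply Theorem~\ref{thm:local} with $R>4r/\gamma$ to a component $H$ of maximum degree $D$. Alternative (\emph{b}) would need more than $n$ vertices. In alternative (\emph{a}), the lower bound on $D$ forces $h=r$ and $v(H)\geq n/(1+2\eta)$. Since $\eta$ is arbitrary, the conclusion follows.

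It remains to show that $m''=m$ qualifies. We know the conclusion for $m''=m'$. By \eqref{eq:crude}, the choice of the vertices outside the block and of the graph on them has total weight $n^{O(n)}$. Since $w(n,m')\geq e^{-O(\xi^2n^2)}$, Lemma~\ref{lem:block} shows that the block of almost every graph in $\cF_{n,m'}$ has $\Psi=O(\xi^2n^2)$, that is, $|j-g(N)|=O(\xi n^2)$. By \eqref{eq:Psi}, adding $m-m'$ to $j$ changes $\Psi$ by $O(\xi(m-m'))$. Hence $w(n,m)\geq c\,e^{-O(\xi(m-m'))}w(n,m')$, which suffices because $\xi=o(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $m/\binom n2$ converges. If the limit is less than $\gamma$, the theorem was proved in Section~\ref{sec:sub}. If it lies in $(\gamma,1)$, then almost every graph in $\cF_{n,m}$ is co-$r$-partite by \cite[Theorem~1.3(\emph{i})]{vdP}. So let $m\sim\gamma\binom n2$, and write
\[
m=g(n)+\frac{\sigma^2}\gamma\,n\ln n-un\,.
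\]
Then $u=(m_2-m)/n+O(1)=o(n)$. If $u\to\infty$ then $u/\gamma\sim n(1-\sqrt{m/m_2})$.

By Lemma~\ref{lem:giant}, we may restrict to graphs consisting of a block and a remainder $G_2$ with $s=o(n)$ vertices and $b\leq\binom s2$ edges. There are $\binom nsf(s,b)C_{n-s,m-b}$ of these. So $G_2$ is uniform given $(s,b)$. By Lemma~\ref{lem:block}, the probability of $(s,b)$ is, up to constant factors, proportional to
\[
\Xi(s,b):=\binom ns\kappa^{-s}\,w(s,b)\,e^{-\Psi(n-s,y)}\,,
\]
where
\[
y:=m-b-g(n-s)=n\Big(\frac{\sigma^2}\gamma\ln n-u+\gamma s\Big)+O(s^2)\,.
\]

\step{Case 1: $u\leq-n^{1/5}$.} Let $y_0\geq n^{6/5}$ be the value of $y$ at $s=0$. Then $y\geq y_0+cns$, so \eqref{eq:Psi} gives $\Psi(n-s,y)\geq\Psi(n,y_0)+cn^{1/5}s$. By \eqref{eq:crude}, the other factors sum over $b$ to $n^{O(s)}$. Hence $s=0$ with high probability.

\step{Case 2: $|u|\leq n^{1/5}$.} For $s>n^{1/4}$ we have $\Psi\geq cs^2$, whereas $\Psi=O(n^{2/5})$ at $s=0$. So these values of $s$ are negligible. For $s\leq n^{1/4}$, the expansion in \eqref{eq:Psi} gives
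\[
\Psi(n-s,y)=\frac{(\gamma s-u)^2}{2\sigma^2}+s\ln n+\Psi_0+o(1)\,,
\]
where $\Psi_0$ does not depend on $s$ or $b$. Therefore
\begin{equation}\label{eq:window}
\Xi(s,b)\sim e^{-\Psi_0}\,\frac{\kappa^{-s}}{s!}\,w(s,b)\exp\Big(-\frac{(\gamma s-u)^2}{2\sigma^2}\Big)\,.
\end{equation}
By \eqref{eq:crude}, we have $\kappa^{-s}Z_s/s!=e^{O(s\ln(s+1))}$. If $u\to-\infty$, it follows that $s=0$ with high probability. If $u=O(1)$, it follows that $s$ is bounded in probability and that each fixed star-free graph occurs as $G_2$ with probability bounded below. This is the statement made after Theorem~\ref{thm:main}.

If $u\to\infty$, it follows that $s\sim u/\gamma$ with high probability. By \eqref{eq:window}, the law of $G_2$ given $s$ has bounded density with respect to that of $G(s,p_k)$ conditioned to be star-free. By Theorem~\ref{thm:gnp}, $G_2$ is with high probability an $r$-line graph with $(1+o(1))\beta(s)$ edges.

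\step{Case 3: $u\geq n^{1/5}$.} Choose an integer $s_1\sim u/\gamma$ with $|m-g(n-s_1)|\leq n$, and put $b_1:=\lfloor\beta(s_1)\rfloor$. At $(s_1,b_1)$ we have $\Psi=O(\ln n)$, so Theorem~\ref{thm:count} gives
\[
\ln\Xi(s_1,b_1)=\ln\binom n{s_1}+rs_1\ln s_1-(2+o(1))L\beta(s_1)>0\,.
\]
With high probability $\Xi(s,b)\geq n^{-4}\,\Xi(s_1,b_1)$. Then \eqref{eq:crude} gives $y^2/n^2=O((s+1)\ln n)$. Since
\[
|s-s_1|\leq C(|y|+b+n)/n
\]
and $b/n=o(s)$, we get $s\sim s_1$.

Changing $s$ by one changes $\ln\binom ns+rs\ln s$ by $O(\ln n)$. Also $C|y|(\ln n)/n-cy^2/n^2=O(\ln^2n)$. The same inequality for $\Xi$ therefore yields
\[
\ln w(s,b)\geq rs\ln s-(2+o(1))L\beta(s)-C(b/n)\ln n\,.
\]
The last term is $o(s\ln s)$, so $b<\gamma s^2/4$ by Lemma~\ref{lem:tails}(\emph{i}). If $b\leq\beta(s)$ then the last term is $o(\beta(s))$. So Theorem~\ref{thm:count} and Lemma~\ref{lem:tails}(\emph{ii}) give $b\geq(1-o(1))\beta(s)$.

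We may now apply Section~\ref{sec:sub} to $G_2$, with $s$ in place of $n$. With high probability $G_2$ consists of an $r$-line graph with $s'\geq s/4$ vertices and $b'\sim\beta(s')$ edges, and possibly a block with $N_2\geq\ln^2s$ vertices. It remains to rule out this second block.

Let $(N_1,j_1)$ and $(N_2,j_2)$ be the parameters of the two blocks, and take $N$ from Lemma~\ref{lem:merge}. Then $n-N=s'+t$ with $t\geq N_2/4$. By Lemma~\ref{lem:tails}(\emph{iii}),
\[
\frac{f(s',b')}{s'!}\leq(\ln^2n)\,(s/4)^{-t/2}\,\frac{f(n-N,b')}{(n-N)!}\,.
\]
The number of graphs with these parameters is thus at most
\[
n^2C^{N_2}(s/4)^{-N_2/8}\binom nNC_{N,j_1+j_2}\,f(n-N,b')\leq n^2C^{N_2}(s/4)^{-N_2/8}f(n,m)\,.
\]
Since $\ln s\geq\frac16\ln n$, the sum over all parameters is $o(f(n,m))$.

Whenever $u\to\infty$, the block $G_1$ has $n-o(n)$ vertices. As in Section~\ref{sec:sub}, it is almost never an $r$-line graph. This completes the proof.
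\end{proof}

\section{Nearly Complete Graphs}\label{sec:dense}
\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $A(i)$ and $B(i)$ be the numbers of $K_{r+1}$-free graphs and of $r$-partite graphs on $[n]$ with $i$ edges. By \cite{BMSW}, we have $A(i)\sim B(i)$ if $i\geq(1+\epsilon)m_3$, and $B(i)=o(A(i))$ if $n\ll i\leq(1-\epsilon)m_3$. The complement of a $K_{r+1}$-free graph is star-free, so the second assertion follows.

For the first assertion, let $H$ be the complement of a star-free graph, with $\overline m$ edges. Every copy of $K_{r+1}$ in $H$ is dominating, so it contains a vertex of degree at least $n/(2k)$. Suppose $H$ has $t\geq1$ such vertices. They meet $j\geq tn/(4k)$ edges, and deleting these edges leaves a $K_{r+1}$-free graph. Since $n^t2^{tn}\leq C^j$, the number of such $H$ is at most $\sum_{j\geq n/(4k)}C^jA(\overline m-j)$.

Let $X$ be the number of edges of the $r$-partite Tur\'an graph, so that $\binom Xi\leq B(i)\leq r^n\binom Xi$. We claim that $A(\overline m-j)\leq C^j\binom X{\overline m-j}$. If $j\leq c\,\overline m$ for a small constant $c=c(\epsilon)$, this follows from \cite{BMSW} and $r^n\leq C^j$. Otherwise it follows by counting all graphs with $\overline m-j$ edges. Finally, $\binom X{\overline m-j}\leq(C\overline m/n^2)^jB(\overline m)$ and $\overline m=o(n^2)$, so the sum is $o(B(\overline m))$. All remaining graphs $H$ are $K_{r+1}$-free, and $A(\overline m)\sim B(\overline m)$.
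\end{proof}

\section{Local Structure of Star-Free Graphs}\label{sec:local}
In this section we prove Theorem~\ref{thm:local}. We write $p:=p_k$.

Suppose the theorem fails for some $\eta$ and $R$. For each $i$, take a counterexample $G_i$ for $T=i$, with maximum degree $D_i\geq i$. Let $G$ and $D$ be the ultraproducts of the $G_i$ and the $D_i$ along a nonprincipal ultrafilter. Then $G$ is star-free and has no $(T,D)$-cheap vertex for any finite $T$. By \L o\'s's theorem, it suffices to verify the conclusions of Theorem~\ref{thm:local} for $G$, with internal sets.

For an internal set $X$ of $O(D)$ vertices, let $\mu(X)$ be the standard part of $|X|/D$. We use two standard facts; see \cite{Loeb,ES}. On every such set, $\mu$ extends to a countably additive measure, and every measurable subset agrees with an internal set up to a null set. Until the final step we identify vertex sets that agree almost everywhere.

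\subsection{Narrow sets and hulls}
For $0\leq j\leq r$, call an internal set $X$ of finite measure \emph{$j$-narrow} if it contains $o(D^{j+1})$ independent sets of size $j+1$. Here $o(\cdot)$ denotes an infinitesimal multiple. This property is unaffected by null sets. The $0$-narrow sets are the null sets, and every neighborhood is $r$-narrow. By Markov's inequality, for $j\geq1$,
\begin{equation}\label{eq:narrow}
\text{if $X$ is $j$-narrow then $X\setminus N(v)$ is $(j-1)$-narrow for almost every $v\in X$.}
\end{equation}
Iterating, a $j$-narrow set is covered up to a null set by at most $j$ neighborhoods, whose centers may be chosen to avoid any given vertex. Let $\rho_j\leq j$ be the supremum of the measures of $j$-narrow sets. It is attained, by countable saturation. We have $\rho_0=0$ and $\rho_r\geq1$. Put $\rho:=\rho_r/r$.

For a vertex $v$, let $\cB_v$ be the $\sigma$-ring generated by the null sets and the neighborhoods $N(x)$ with $x\neq v$. A narrow set $X$ lies inside a member of $\cB_v$ of finite measure, so $\E[1_X\mid\cB_v]$ is defined. The \emph{hull} of $X$ at $v$ is the set on which this function is positive. It contains $X$.

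\begin{lemma}\label{lem:hull}
The hull of a $j$-narrow set at any vertex $v$ is $j$-narrow.
\end{lemma}
\begin{proof}
Let $Y$ be the hull of $X$. Since $\E[1_X\mid\cB_v]>0$ on $Y$, for each $\epsilon>0$ there is an $\epsilon'>0$ such that every $Z\subseteq Y$ with $Z\in\cB_v$ and $\mu(Z)\geq\epsilon$ satisfies $\mu(Z\cap X)\geq\epsilon'$.

Suppose that $X^i\times Y^{j+1-i}$ contains $\Omega(D^{j+1})$ independent tuples, where $i\leq j$. There is then an $\epsilon>0$ such that, for $\Omega(D^j)$ independent choices of the coordinates other than the $(i+1)$st, none equal to $v$, the set $Z$ of their common nonneighbors in $Y$ has measure at least $\epsilon$. Each such $Z$ belongs to $\cB_v$, so $\mu(Z\cap X)\geq\epsilon'$. Thus $X^{i+1}\times Y^{j-i}$ also contains $\Omega(D^{j+1})$ independent tuples. If $Y$ were not $j$-narrow, induction on $i$ would show that $X$ is not $j$-narrow.
\end{proof}

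For each vertex $v$ define
\[
\pi_v:=\E[1_{N(v)}\mid\cB_v]\,,\qquad S_v:=\{\pi_v>0\}\,,\qquad B_v:=\{\pi_v=1\}\,.
\]
By Lemma~\ref{lem:hull}, $S_v$ is $r$-narrow, so $\mu(S_v)\leq r\rho$.

Fix a maximal independent set $I\subseteq N(v)$. The function $\pi_v$ is an $L^2$-limit of conditional expectations with respect to partitions of $N[I]\setminus\{v\}$ into the cells of finite sets $W$. For each of these, the integral of $\phi$ is the standard part of $\Phi(v,I,W)/D$. This is nonnegative, because $v$ is not cheap. Hence
\[
0\leq\int\phi(\pi_v)\,d\mu\leq\frac L{r-1}\,\mu(S_v\setminus B_v)-L\,\mu(B_v)=\frac L{r-1}\big(\mu(S_v)-r\mu(B_v)\big)\,.
\]
We conclude that \emph{every} vertex satisfies $\mu(B_v)\leq\rho$, and that
\begin{equation}\label{eq:tight}
\mu(B_v)=\rho\quad\Longrightarrow\quad\mu(S_v)=r\rho\ \text{ and }\ \pi_v=p\text{ on }S_v\setminus B_v\,.
\end{equation}

\subsection{Extremal sets}
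Call $X$ \emph{$j$-extremal} if it is $j$-narrow and $\mu(X)=\rho_j$. By Lemma~\ref{lem:hull}, an extremal set equals its hull, so it belongs to $\cB_v$ for every $v$. Call the $1$-extremal sets \emph{atoms}.

\begin{lemma}\label{lem:atoms}
We have $\rho_j=j\rho$ for all $j\leq r$. Distinct atoms are disjoint, and every $j$-extremal set is a union of $j$ atoms. If $K$ is an atom then $B_v=K$ for almost every $v\in K$.
\end{lemma}
\begin{proof}
Let $X$ be $j$-extremal. Since $X\in\cB_v$, the hull of $X\setminus N(v)$ at $v$ is $X\setminus B_v$. By \eqref{eq:narrow} and Lemma~\ref{lem:hull}, this set is $(j-1)$-narrow for almost every $v\in X$. So
\[
\rho_j\leq\rho_{j-1}+\mu(X\cap B_v)\leq\rho_{j-1}+\rho\,.
\]
Since $\rho_0=0$ and $\rho_r=r\rho$, equality holds throughout for every $j$. Thus, for almost every $v\in X$, we have $B_v\subseteq X$ and $\mu(B_v)=\rho$, and $X\setminus B_v$ is $(j-1)$-extremal.

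For $j=1$ this gives the last assertion, and hence the disjointness of distinct atoms. For $j\geq2$, induction shows that $X$ contains an atom $K$. Choosing $v$ typical in $K$ shows that $X\setminus K$ is $(j-1)$-extremal, so it is a union of $j-1$ atoms.
\end{proof}

\subsection{Exact structure}
For an atom $K$, let $\widehat K$ be the set of all vertices $v$ with $\mu(K\setminus N(v))=0$. Since $K\in\cB_v$ and $\mu(B_v)\leq\rho$, we have $v\in\widehat K$ if and only if $B_v=K$. So the sets $\widehat K$ are pairwise disjoint, and $\widehat K$ contains almost all of $K$.

If $v\in\widehat K$ then, by \eqref{eq:tight} and Lemma~\ref{lem:atoms}, $S_v$ consists of $K$ and $r-1$ other atoms. For every atom $Q$ and every $Z\subseteq Q$ with $Z\in\cB_v$,
\begin{equation}\label{eq:ext}
\mu(Z\cap N(v))=\begin{cases}\mu(Z)&\text{if }Q=K\,,\\ p\,\mu(Z)&\text{if }Q\subseteq S_v\setminus K\,,\\0&\text{otherwise.}\end{cases}
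\end{equation}

\begin{claim}\label{claim:greedy}
Let $u\in\widehat K$ and let $A\subseteq N(u)$ be independent. Then at most $r-|A|$ of the atoms $Q\subseteq S_u$ satisfy $\mu(Q\setminus N(A))>0$.
\end{claim}
\begin{proof}
Let $Q_1,\dots,Q_t$ be such atoms. We choose vertices $y_i\in\widehat Q_i\setminus(A\cup\{u\})$ one at a time, each adjacent to $u$ and to no vertex of $A\cup\{y_1,\dots,y_{i-1}\}$. To see that $y_i$ exists, start with $Q_i\setminus N(A)$, remove $N(y_1),\dots,N(y_{i-1})$ in turn, and then intersect with $N(u)$. At each step, the current set belongs to $\cB_y$ for the vertex $y$ being used. By \eqref{eq:ext}, the step multiplies its measure by $1$, $1-p$, or $p$, so the measure stays positive. Now $A\cup\{y_1,\dots,y_t\}$ is an independent subset of $N(u)$, so $|A|+t\leq r$.
\end{proof}

The claim has three consequences.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Every neighbor $v$ of a vertex $u\in\widehat K$ lies in $\widehat Q$ for some atom $Q\subseteq S_u$.} This is the case $A=\{v\}$.

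\item \emph{$\widehat K$ is a clique.} Suppose $v,v'\in\widehat K$ are nonadjacent, and take a common neighbor $u\in\widehat K$. By \eqref{eq:ext}, each of the $r-1$ atoms $Q\subseteq S_u\setminus K$ satisfies $\mu(Q\setminus N(\{v,v'\}))\geq(1-p)^2\rho$. This contradicts the claim.

\item \emph{$S_v$ is the same for all $v\in\widehat K$.} Let $Q\subseteq S_v\setminus K$ be an atom, and take distinct neighbors $y_1,y_2,\ldots\in\widehat Q$ of $v$. By (1), we have $K\subseteq S_{y_i}$ for all $i$. So \eqref{eq:ext} gives $\mu(K\setminus N(\{y_1,\dots,y_t\}))=(1-p)^t\rho$ for every $t$. Hence almost every $v'\in K$ has a neighbor in $\widehat Q$, and therefore has $Q\subseteq S_{v'}$ by (1). It follows that $S_{v'}=S_v$ for almost every $v'\in K$. This determines $S_v$ independently of $v$.
\end{enumerate}
Join $K$ to the other $r-1$ atoms of $S_v$, for $v\in\widehat K$. The proof of (3) shows that this relation is symmetric, so it defines an $(r-1)$-regular graph $\Gamma$ on the atoms.

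By (1) and \eqref{eq:ext}, every vertex of $G$ has density $0$, $p$, or $1$ into an atom $K$. Since $p<\frac12$, the set $\widehat K$ consists of the vertices adjacent to more than half of $K$, and so it is internal. Being a clique, it is $1$-narrow, so it agrees with $K$ almost everywhere. From now on we represent each atom by the clique $\widehat K$ itself.

The atoms are now pairwise disjoint cliques of measure $\rho\geq1/r$. Every edge leaving an atom ends in an adjacent atom. Every vertex of an atom has a neighborhood of measure $(1+(r-1)p)\rho=r\gamma\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $K$ be an internal clique of maximum size. It has measure $\rho$, so it is an atom. Since $K\subseteq\widehat K$, maximality gives $K=\widehat K$.

(\emph{i}) Take distinct $u,v\in K$. By \eqref{eq:ext}, the common neighborhood of $u$ and another vertex of $K$ has measure $(1+(r-1)p^2)\rho$. The common neighborhood of $u$ and a neighbor outside $K$ has measure at most $(2p+(r-2)p^2)\rho$. By the choice of $\tau$, we get $K_u=K\setminus\{v\}$.

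Every vertex in an atom adjacent to $K$ has a neighbor in $K_u$. So $N[K_u]$, computed in $G-v$, is the union of $K_u$ and the $r-1$ adjacent atoms. It contains $N(v)$, and it has at most $r|K|$ vertices because $K$ is a largest clique. Thus $v$ is tame.

Each of the $\Omega(D)$ neighbors $y$ of $v$ outside $K$ has $\Omega(D)$ neighbors $x$ and $\Omega(D)$ nonneighbors $x'$ in $K_u$. The triples $yxx'$ are induced paths in $N(v)$, and we can choose $\sqrt D$ disjoint ones greedily.

(\emph{ii}) Suppose the component of $K$ in $\Gamma$ has $h\leq R$ atoms. Their union is a nonempty internal set with no edges leaving it. If the graphs $G_i$ are connected, it is therefore all of $G$, and (\emph{a}) holds. Otherwise the component has more than $R$ atoms. This is impossible when $r=2$, since $\Gamma$ is then a matching. When $r\geq3$ it gives (\emph{b}).

So the conclusions hold for $G_i$ for some $i$, contradicting the choice of $G_i$.
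\end{proof}

\end{document}
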